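\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{example}{Example}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}

\begin{document}
\title{Covariate Adaptive False Discovery Rate Control\\ without Assumptions on the Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} The covariate adaptive multiple testing (CAMT) procedure of Zhang and Chen fits a working likelihood to all the p-values and then uses the same p-values to choose a cut-off. Its asymptotic false discovery rate (FDR) guarantee requires a unique limiting fit and a number of discoveries proportional to the number of tests. We show that both requirements can be removed when the null p-values are independent. For a bounded, nondegenerate design with $n$ true nulls, the unmodified procedure at level $\alpha$ has FDR at most $\alpha(1+Cn^{-1/2}\log n)$, whatever the number and the values of the non-null p-values. This covers sparse signals and the complete null. A matching lower bound shows that the rate, including the logarithm, is optimal. Under weak dependence we prove a bound that contains the original theorem and allows a sublinear number of discoveries, and we show that a condition on this number cannot be dropped.

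\noindent\textbf{Keywords:} Covariates, False Discovery Rate, Misspecified Likelihood, Multiple Testing, Stability.

\section{Introduction}

Suppose that a procedure tests $m$ hypotheses and makes $R$ rejections, of which $V$ are false. Its false discovery proportion is $\FDP=V/(R\vee1)$, and its false discovery rate is $\FDR=E[\FDP]$ (Benjamini and Hochberg, 1995). In omics studies each p-value often comes with covariates, and power can be gained by learning a covariate dependent threshold. The difficulty is that the p-values are then used twice, once to learn the threshold and once to estimate its error.

Finite sample guarantees are usually obtained by withholding information from the learning step. Lei and Fithian (2018) mask the extreme p-values, Li and Barber (2019) censor the small ones, and Kim and Park (2026) fit their model to the folded values $p_i\wedge(1-p_i)$. Ignatiadis and Huber (2021) and Li and Zhang (2023) learn the rule for each fold of hypotheses from the other folds. The CAMT procedure of Zhang and Chen (2022) withholds nothing. It maximizes one working likelihood and then applies the mirror threshold of Barber and Cand\`es (2015). Theorem 3.8 of Zhang and Chen\footnote{Their results are numbered as in arXiv:1909.04811.} gives $\limsup_m\FDR\le\alpha$ under strong mixing. Leung and Sun (2022) prove an analogous theorem for z-values, and Perets and Mannor (2026) study a plug-in mirror rule under assumed stability of its threshold and ranking.

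The existing theory for CAMT leaves out an important regime. It assumes that the limiting likelihood has a unique maximizer, and that some fixed cut-off has a limiting estimated FDP below $\alpha$. The second assumption fails whenever the proportion of signals tends to zero, although sparse signals are where the method shows its largest empirical gains. The theory also gives no rate. This paper makes two contributions.
\begin{enumerate}
\item For independent null p-values we prove that $\FDR\le\alpha(1+Cn^{-1/2}\log n)$, where $n$ is the number of true nulls (Theorem \ref{thm:main}). The non-null p-values are arbitrary, and the fitted parameter need not converge. We also construct problems with $\FDR\ge\alpha(1+C^{-1}n^{-1/2}\log n)$ (Theorem \ref{thm:lower}). This determines the order of the worst-case FDR inflation caused by using the p-values twice.
\item For dependent p-values we bound the probability that the FDP exceeds $\alpha+\delta$ while at least $r$ discoveries are made (Theorem \ref{thm:dep}). The bound holds for any estimator and implies the theorem of Zhang and Chen. Under geometric mixing it requires only polylogarithmically many discoveries.
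\end{enumerate}

Our arguments build on three lines of work. (i) We use the leave-one-out analysis of Barber, Cand\`es and Samworth (2020). It does not apply directly, because changing one p-value changes the fit and hence every threshold. (ii) We cancel this change by moving other p-values. Shifting noise so as to preserve an optimizer is the idea behind objective perturbation in differential privacy (Chaudhuri et al., 2011; Neel et al., 2020), and Bhaskar et al.\ (2011) used the randomness of the data in place of added noise. Here the noise is supplied by the null p-values in $[1/3,2/3]$, and it enters a nonconcave objective nonlinearly. (iii) Zhang (2026) showed that mirror thresholds can fail badly under dependence. Example \ref{ex} is a simple instance of that phenomenon.

\section{Methodology}
\subsection{Rejection rule}
We recall the CAMT procedure. Hypothesis $i$ has a p-value $p_i\in(0,1)$ and a covariate $x_i\in\R^q$. Let $\Hn$ be the fixed set of true nulls, $n=|\Hn|$, $\tilde x=(1,x^\top)^\top$ and $\sigma(y)=1/(1+e^{-y})$. The parameter $\gamma=(\theta,\beta)$ ranges over a compact set $\Gamma\subset\R^d$, where $d=2(q+1)$. With $\pi=\sigma(\theta^\top\tilde x)$ and $k=\sigma(\beta^\top\tilde x)$, the working log likelihood is
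\[
L(\gamma;p)=\sum_{i=1}^m\ell(\gamma;x_i,p_i),\qquad \ell(\gamma;x,u)=\log\{\pi+(1-\pi)(1-k)u^{-k}\}.
\]
Let $\bar\pi$ be $\pi$ winsorized to a fixed interval $[\epsilon_1,1-\epsilon_2]$. For $t\in[0,1]$ the rule rejects hypothesis $i$ if $p_i\le c_\gamma(t,x_i)$, where
\[
c_\gamma(t,x)=1\wedge\left\{\frac{t(1-k)(1-\bar\pi)}{(1-t)\bar\pi}\right\}^{1/k},\qquad c_\gamma(1,x)=1.
\]
The working model is never assumed to be correct. A null density $f$ is only required to satisfy the mirror condition of Zhang and Chen,
\begin{equation}\label{eq:mirror}
\int_0^uf(v)\,dv\le\int_{1-u}^1f(v)\,dv\quad\text{for all }u\in[0,1].
\end{equation}

\subsection{Adaptive procedure}
Fix $\alpha\in(0,1)$. Define the rejection count and the mirror count
\[
R(t;\gamma,p)=\sum_{i=1}^m\one\{p_i\le c_\gamma(t,x_i)\},\qquad A(t;\gamma,p)=\sum_{i=1}^m\one\{1-p_i<c_\gamma(t,x_i)\}.
\]
Let $V$ and $A_0$ be the corresponding sums over $\Hn$, and put $D=A-\alpha R$. Let $\hat\gamma=\hat\gamma(p)$ be a measurable maximizer of $L(\cdot;p)$ over $\Gamma$. The procedure rejects hypothesis $i$ if $p_i\le c_{\hat\gamma}(\hat t,x_i)$, where
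\[
\hat t=\max\left\{t\in[0,1]:\frac{1+A(t;\hat\gamma,p)}{1\vee R(t;\hat\gamma,p)}\le\alpha\right\}=\max\{t\in[0,1]:D(t;\hat\gamma,p)\le-1\}.
\]
The maximum is attained because $D$ is lower semicontinuous in $t$. Here and below $\max\emptyset=0$, and $\hat t=0$ gives no rejections. Counts written without arguments are evaluated at $(\hat t,\hat\gamma,p)$.

\section{Theoretical results}
\subsection{FDR control}
Fix a constant $K\ge1$. In this subsection we condition on the covariates and on the non-null p-values.

\begin{ass}\label{a1}
$\|\gamma\|\le K$ for all $\gamma\in\Gamma$, and $\|\tilde x_i\|\le K$ for all $i\in\Hn$.
\end{ass}
\begin{ass}\label{a2}
The smallest eigenvalue of $n^{-1}\sum_{i\in\Hn}\tilde x_i\tilde x_i^\top$ is at least $1/K$.
\end{ass}
\begin{ass}\label{a3}
The null p-values are independent. Their densities $f_i$ satisfy \eqref{eq:mirror} and
\[
K^{-1}\{u(1-u)\}^{K}\le f_i(u)\le K\{u(1-u)\}^{1/K-1},\qquad 0<u<1.
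\]
\end{ass}

Assumption \ref{a1} is also made by Zhang and Chen. Assumption \ref{a2} excludes collinearity. For i.i.d.\ bounded null covariates with a nonsingular covariance matrix and $K$ large enough, it fails with probability exponentially small in $n$. Assumption \ref{a3} holds for uniform p-values, and for the shifted or rescaled normal nulls that Zhang and Chen use to motivate \eqref{eq:mirror}. None of the assumptions involves the non-null hypotheses. The following lemma shows that no rule for breaking ties is needed.

\begin{lemma}\label{lem:unique}
Under Assumptions \ref{a1}--\ref{a3}, if $n\ge K^3(2d+2)$, then $L(\cdot;p)$ almost surely has a unique maximizer over $\Gamma$. This remains true when one null p-value is fixed at any value in $(0,1)$.
\end{lemma}

Our main result is the following. All proofs are in the supplement.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a1}--\ref{a3} there is a constant $C$, depending only on $K,q,\epsilon_1,\epsilon_2$, such that for all $m\ge n\ge2$ and all $\alpha\in(0,1)$,
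\[
\FDR\le\alpha\left(1+\frac{C\log n}{\sqrt n}\right).
\]
\end{theorem}

In particular $\limsup\FDR\le\alpha$ whenever $n\to\infty$, uniformly over the signals. A law of large numbers cannot prove this, since the number of discoveries may stay bounded and $\hat\gamma$ may jump between distant modes. Instead we replace a small null p-value by a large one, and move the central null p-values by $O(n^{-1}\log n)$ each so that the global maximizer stays \emph{exactly} the same. The Jacobian of this move is $1+O_P(n^{-1/2}\log n)$, which accounts for the rate.

\subsection{Sharpness}
\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. For each $\alpha\in(0,1)$ and all sufficiently large even $n$, there is a problem with uniform null p-values, satisfying Assumptions \ref{a1}--\ref{a3} with $q=1$ and $K=3$, for which
\[
\FDR\ge\alpha\left(1+\frac{\log n}{C\sqrt n}\right).
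\]
\end{theorem}
Thus the assumptions of Theorem \ref{thm:main} do not give exact control at level $\alpha$, and its error term has the optimal order. In the example $\Gamma$ consists of two points that fit equally well on average.

\subsection{Dependent p-values}
We now treat the pairs $(x_i,p_i)$ as random and dependent. For a Borel set $B\subset\R^{q+1}$ let $N(B)=\sum_{i\in\Hn}\one\{(x_i,p_i)\in B\}$.

\begin{ass}\label{a4}
For $i\in\Hn$, the conditional density of $p_i$ given $x_i$ is a fixed density $f_0$ satisfying \eqref{eq:mirror}. For some $\kappa=\kappa_m\ge1$, $\mathrm{Var}\,N(B)\le\kappa\{EN(B)+\kappa\}$ for all $B$.
\end{ass}

\begin{theorem}\label{thm:dep}
Suppose Assumptions \ref{a1} and \ref{a4} hold, and let $\hat\gamma$ be any $\Gamma$-valued statistic. Let $1\le r\le m$. Suppose that either (a) $r\ge m/K$, or (b) $f_0$ is bounded away from zero and infinity near $1$. Then for $\delta\in(0,1)$,
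\[
P(\FDP>\alpha+\delta,\ R\ge r)\le C\,\frac{\kappa}{r}\,\log^{d+1}\frac{em}{r},
\]
where $C$ depends only on $\delta,f_0,K,q,\epsilon_1,\epsilon_2$. Hence $\limsup_m\FDR\le\alpha$ if, for some such $r=r_m$, both $(\kappa/r)\log^{d+1}(em/r)$ and $P(0<R<r)$ tend to zero.
\end{theorem}

If the pairs have strong mixing coefficients $\alpha_{\rm mix}(j)$, then for every integer $v\ge1$,
\[
\mathrm{Var}\,N(B)\le2v\,EN(B)+2m\sum_{j=v}^m\alpha_{\rm mix}(j).
\]
So we may take $\kappa=o(m)$ whenever $\alpha_{\rm mix}(j)\to0$. We may take $\kappa=O(m^{1/(\xi+1)})$ if $\alpha_{\rm mix}(j)=O(j^{-\xi})$ with $\xi>1$, and $\kappa=O(\log m)$ under geometric mixing. Under the assumptions of Zhang and Chen, their proof shows that $R/m$ exceeds a positive constant with probability tending to one. Their Theorem 3.8 therefore follows from case (a), which itself needs no unique maximizer, no limiting distributions and no mixing rate.

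\begin{example}\label{ex}
{\rm Let all hypotheses be null, let $\Gamma=\{0\}$, and let $\kappa\ge1/\alpha$ be an integer dividing $m$. Split the hypotheses into consecutive groups of size $\kappa$. Each group shares one uniform p-value, independently of the other groups. With fixed covariates Assumption \ref{a4} holds. With probability $1/2$, the shared value farthest from $1/2$ lies below $1/2$. Some cut-off then has $R=\kappa$ and $A=0$, so $P(\FDP=1,R\ge\kappa)\ge1/2$. Thus Theorem \ref{thm:main} does not extend even to dependence of finite range, and the requirement $\kappa/r\to0$ in Theorem \ref{thm:dep} cannot be removed.}
\end{example}

Table \ref{tab} summarizes the guarantees for CAMT.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\hline
Result & Null p-values & Limiting fit & Discoveries needed & Rate\\
\hline
Zhang and Chen (2022) & Mixing & Unique & Order $m$ & None\\
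Theorem \ref{thm:dep} & Assumption \ref{a4} & Not needed & $\kappa$, up to logarithms & Tail bound\\
Theorem \ref{thm:main} & Independent & Not needed & None & $n^{-1/2}\log n$, sharp\\
\hline
\end{tabular}
\caption{FDR guarantees for the CAMT procedure.}\label{tab}
\end{table}

\section{Discussions}
With independent nulls, CAMT needs neither masking nor sample splitting for asymptotic validity, however sparse the signals are. With dependent nulls, the number of discoveries must be large compared with the strength of the dependence.

Some limitations remain. The constant in Theorem \ref{thm:main} is not explicit, so the theorem does not supply a practical correction of the level. Like the theorem of Zhang and Chen, it concerns the global maximizer, which an EM run may miss; Theorem \ref{thm:dep} applies to any output in $\Gamma$. We have not determined whether Assumption \ref{a2} can be removed, what happens when $q$ grows, or the best logarithmic factor in Theorem \ref{thm:dep}.

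\bigskip
\centerline{\Large Supplement}
\setcounter{section}{0}
\renewcommand{\thesection}{A\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Technical details}
Until the end of the proof of Theorem \ref{thm:main}, Assumptions \ref{a1}--\ref{a3} are in force, and $C,C_1,\dots$ denote positive constants depending only on $K,q,\epsilon_1,\epsilon_2$. Since $\FDP\le\alpha V/(1+A)\le\alpha n$, we may assume in proving that theorem that $n$ exceeds any such constant.

Let $\B$ be the closed ball of radius $K$ in $\R^d$. Put $a=-\theta^\top\tilde x+\log(1-k)$, $\eta_\gamma(x)=(a,k)$ and $s=-\log u$. Then
\begin{equation}\label{eq:ell}
\ell(\gamma;x,u)=\log\pi+\log(1+e^{a+ks}),\qquad \partial_u\ell=-\frac{\varphi_s(\eta_\gamma(x))}{u},\qquad \varphi_s(a,k)=k\sigma(a+ks).
\end{equation}
The map $(\theta^\top\tilde x,\beta^\top\tilde x)\mapsto(a,k)$ is a diffeomorphism of $\R^2$ onto $\R\times(0,1)$. For $\gamma\in\B$ and $\|\tilde x\|\le K$, the point $\eta_\gamma(x)$ lies in a fixed compact rectangle $\mathcal K\subset\R\times(0,1)$.

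\begin{proof}[Proof of Lemma \ref{lem:unique}]
Fix one null p-value. As a function of the others, $\max_\Gamma L$ is locally Lipschitz, and so it is differentiable almost everywhere. At a point of differentiability, its gradient equals the gradient of $L(\gamma;\cdot)$ for every maximizer $\gamma$. Two maximizers $\gamma\ne\gamma'$ therefore satisfy $\varphi_{s_j}(\eta_\gamma(x_j))=\varphi_{s_j}(\eta_{\gamma'}(x_j))$ for every free null index $j$, where $s_j=-\log p_j$.

By Assumptions \ref{a1}--\ref{a2}, $\eta_\gamma(x_j)\ne\eta_{\gamma'}(x_j)$ for at least $n/K^3$ nulls, and hence for $2d+1$ free indices. For such $j$, the analytic function $s\mapsto\varphi_s(\eta_\gamma(x_j))-\varphi_s(\eta_{\gamma'}(x_j))$ is not identically zero on $\R$, because $\varphi_\infty$ and $\varphi_0$ determine $(a,k)$. So $s_j$ is a simple zero of its derivative of some order $\ge0$. Fix the $2d+1$ indices and these orders. By the implicit function theorem, the solutions $(\gamma,\gamma',(s_j))$ form a manifold of dimension $2d$. Its projection to $\R^{2d+1}$ has measure zero. There are countably many choices of indices and orders, which proves the lemma.
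\end{proof}

We next fix some objects. Choose open intervals $J_1,\dots,J_{2q+3}\subset[1/3,2/3]$ at mutual distance greater than some $\omega\in(0,1/12)$. Choose a constant $t_0>0$ such that, for $\gamma\in\B$ and $\|\tilde x\|\le K$,
\[
c_\gamma(t,x)\le1/4\quad(t\le t_0),\qquad c_\gamma(t,x)\ge1/C\quad(t\ge t_0).
\]
For $t\ge t_0$, $c_\gamma(t,x)$ is Lipschitz in $(t,\gamma,x)$. We can therefore cover $[t_0,1]\times\Gamma$ by at most $C$ compact sets $\mathcal P=[t',t'']\times\Gamma'$, called \emph{pieces}, and choose $\delta_0>0$ with the following property: $c_\gamma(t,x)$ varies by at most $\omega$ when $(t,\gamma)$ ranges over a piece and $x$ over a set of diameter at most $\delta_0$.

The first lemma finds small groups of null p-values whose motion tilts the likelihood in any direction, with a concave remainder.

\begin{lemma}\label{lem:field}
There are disjoint sets $\mathcal C_0,\dots,\mathcal C_q\subset\Hn$, each of size at least $n/C$ and with covariates of diameter at most $\delta_0$, such that the following holds for each $J\in\{J_1,\dots,J_{2q+3}\}$. The union $\mathcal C=\bigcup_l\mathcal C_l$ contains at least $n/C$ disjoint blocks $b$ of a common size $\rho\le C$. There are a closed cube $Q\subset J^\rho$ of side at least $1/C$ and smooth maps $Y_b(w;\gamma,z)\in\R^\rho$, bounded by $C$ together with their derivatives of order at most two, such that
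\begin{equation}\label{eq:field}
\sum_{j\in b}Y_{bj}(w;\gamma,z)\{\partial_u\ell(\gamma';x_j,w_j)-\partial_u\ell(\gamma;x_j,w_j)\}\le z^\top(\gamma'-\gamma)-\|\gamma'-\gamma\|^2
\end{equation}
for all $w\in Q$, $\gamma,\gamma'\in\B$ and $\|z\|\le1$.
\end{lemma}

\begin{proof}
\emph{Step 1: clusters.} By the Cauchy--Binet formula, the average of $\det(\tilde x_{j_0},\dots,\tilde x_{j_q})^2$ over $\Hn^{q+1}$ is at least $K^{-q-1}$. Each term is at most $K^{2q+2}$. Hence at least $n^{q+1}/C$ tuples have $|\det|\ge1/C_1$. Given $\delta\le\delta_0$, partition the covariate ball into finitely many cells of diameter at most $\delta$. Some product of $q+1$ cells contains a fraction of these tuples bounded below in terms of $\delta$. Let $\mathcal C_l$ be the nulls in the $l$th of these cells, and let $(\xi_0,\dots,\xi_q)$ be the covariates of one such tuple. For small $\delta$ the cells are distinct. The constant $C_1$ does not depend on $\delta$, which is fixed in Step 3.

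\emph{Step 2: approximation.} Let $v_0>0$ be the variance of the logistic density $\sigma'$, and put $\psi(a,k)=(a^2+v_0)/k$. Since $\psi_{aa}=2/k$ and the Hessian determinant is $4v_0/k^4$, the function $\psi$ is strongly convex on $\mathcal K$. We claim that $a$, $k$ and $\psi$ lie in the closed span of $\{\varphi_s:e^{-s}\in J\}$ in $C^2(\mathcal K)$.

The map $s\mapsto\varphi_s\in C^2(\mathcal K)$ extends holomorphically to $|\mathrm{Im}\,s|<1$. A continuous linear functional that vanishes on this span therefore vanishes on $\varphi_s$ and on $\partial_s\varphi_s=k^2\sigma'(a+ks)$ for all real $s$. The $C^2$ norm of $\partial_s\varphi_s$ decays exponentially in $|s|$. So the functional also vanishes on
\[
\int_\R s^j\,k^2\sigma'(a+ks)\,ds,
\]
which equals $k$, $-a$ and $\psi$ for $j=0,1,2$ respectively. The Hahn--Banach theorem proves the claim. Thus for any $\varepsilon>0$ there are finitely many $u_\nu\in J$ and $\lambda_\nu\in\R^3$ such that $-\sum_\nu\lambda_\nu\varphi_{-\log u_\nu}/u_\nu$ is within $\varepsilon$ of $(a,k,\psi)$ in $C^2(\mathcal K)$.

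\emph{Step 3: construction.} A block consists of one index $(l,\nu)$ from $\mathcal C_l$ for each $l$ and $\nu$. Let $Q$ be a cube centered at the point with coordinates $w_{l\nu}=u_\nu$. For $w\in Q$ define
\[
(G_l(\gamma),H_l(\gamma))=\sum_\nu\lambda_\nu\,\partial_u\ell(\gamma;x_{l\nu},w_{l\nu})\in\R^2\times\R,\qquad G=(G_l)_{l=0}^q,\qquad H=\sum_lH_l.
\]
If $\delta$ and $Q$ are small enough in terms of $\varepsilon$, then by \eqref{eq:ell} $G$ and $H$ are within $C\varepsilon$, in $C^2(\B)$, of $G^0(\gamma)=(\eta_\gamma(\xi_l))_l$ and $H^0(\gamma)=\sum_l\psi(\eta_\gamma(\xi_l))$. By the determinant bound, $\|G^0(\gamma')-G^0(\gamma)\|\ge\|\gamma'-\gamma\|/C$, and the Jacobian matrix $\dot G^0$ has a bounded inverse. The constants here do not depend on $\varepsilon$ or $\delta$. For small $\varepsilon$ we can therefore define
\[
B(\gamma',\gamma)=H(\gamma')-H(\gamma)-\nabla H(\gamma)^\top\dot G(\gamma)^{-1}\{G(\gamma')-G(\gamma)\},
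\]
and similarly $B^0$. The quantity $B^0$ is a sum of Bregman divergences of $\psi$, so $B^0\ge2\|\gamma'-\gamma\|^2/C_2$. As a function of $\gamma'$, $B-B^0$ vanishes to first order at $\gamma$ and has Hessian of norm at most $C\varepsilon$. Fix $\varepsilon$ so that $B\ge\|\gamma'-\gamma\|^2/C_2$. Then fix $\delta$ and the cubes for all of the $2q+3$ intervals. By Taylor's theorem, for $C_3$ large enough,
\[
z^\top\dot G(\gamma)^{-1}\{G(\gamma')-G(\gamma)\}-C_3B(\gamma',\gamma)\le z^\top(\gamma'-\gamma)-\|\gamma'-\gamma\|^2.
\]
The left side is a linear combination of the differences in \eqref{eq:field}. Its coefficients do not depend on $\gamma'$ and are smooth in $(w,\gamma,z)$ with bounded derivatives. They define $Y_b$.
\end{proof}

Write $p^{i,u}$ for $p$ with its $i$th coordinate set to $u$. Call $y'$ an \emph{$(i,J,h)$-neighbor} of $y$ if for every $j\ne i$ either $y'_j=y_j$, or else $j\in\mathcal C$, $y_j,y'_j\in J$ and $|y'_j-y_j|\le h$. The next lemma is the key step.

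\begin{lemma}\label{lem:replace}
Fix $J\in\{J_1,\dots,J_{2q+3}\}$. On an enlarged probability space there are variables $0\le W_i\le W$, $i\in\Hn$, such that $Ee^W\le C$, $(W_i,p_{-i})$ is independent of $p_i$, and the following holds. Let $i\in\Hn$, $1\le\Lambda\le\sqrt n$ and $u,v\in[e^{-\Lambda},1)$. Let $\Phi,\Psi$ be measurable $[0,1]$-valued functions such that $\Phi(\gamma,y)\le\Psi(\gamma,y')$ for all $\gamma\in\Gamma$ whenever $y_i=u$, $y'_i=v$ and $y'$ is an $(i,J,C_4\Lambda/n)$-neighbor of $y$. Then
\[
E\,\Phi(\hat\gamma(p^{i,u}),p^{i,u})\le E\left[e^{\Lambda W_i/\sqrt n}\,\Psi(\hat\gamma(p^{i,v}),p^{i,v})\right]+e^{-n/C}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: splitting.} The p-values $p_b$ of each block have a joint density bounded below on $Q$. We can thus introduce indicators $I_b$ with $P(I_b=1)\ge1/C$ such that the pairs $(I_b,p_b)$ are independent, and $p_b$ is uniform on $Q$ given $I_b=1$. Fix a smooth nonzero function $0\le\chi\le1$ supported in the interior of $Q$. Define
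\[
W^0=n^{-1/2}\sup_{\gamma\in\B,\|z\|\le1}\Big|\sum_bI_b\,\mathrm{div}_w(\chi Y_b)(p_b;\gamma,z)\Big|.
\]
The summands are independent, bounded and Lipschitz in $(\gamma,z)$, and they are centered by the divergence theorem. By Hoeffding's inequality the normalized sum has sub-Gaussian increments for the Euclidean metric on a bounded set of dimension $2d$. Dudley's tail bound (Vershynin, 2018, Theorem 8.1.6) then gives $P(W^0>y)\le Ce^{-y^2/C}$. Define $W_i^0$ in the same way, omitting the block that contains $i$, if there is one. Then $W_i^0\le W^0+C$.

Call a block \emph{active} if $I_b=1$ and $i\notin b$. Condition on the set of active blocks and on all p-values other than $p_i$ outside them. The vector $w=(w_b)$ of active p-values then has the uniform law $\mu$ on a product $\Omega$ of copies of $Q$, and $W_i^0$ is a continuous function of $w$. Write $(w,u)$ for the full vector with $i$th coordinate $u$. Put $S(w)=\sum_b\chi(w_b)$ and $\Omega_0=\{S\ge2n/C_5\}$. For $C_5$ large, the unconditional probability that $w\notin\Omega_0$ is at most $e^{-n/C}$ by Hoeffding's inequality.

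\emph{Step 2: a flow that preserves a given maximizer.} Let $g(\gamma)=\ell(\gamma;x_i,v)-\ell(\gamma;x_i,u)$. By \eqref{eq:ell} and the boundedness of $(1+s)^2\sigma'(a+ks)$, the gradient and Hessian of $g$ have norm at most $\tau:=C_6\Lambda$ on $\B$. Fix $\gamma\in\Gamma$ and put $z=-\nabla g(\gamma)/\tau$. Let $\mathcal T_\gamma$ be the flow for time $\tau$ of the vector field
\[
Z_b(w)=\chi(w_b)Y_b(w_b;\gamma,z)/S(w).
\]
Along the flow $S$ changes at rate at most $C$. A trajectory from $\Omega_0$ therefore keeps $S>n/C_5$ and stays in $\Omega$, and each coordinate moves by at most $C_4\Lambda/n$. The map $\mathcal T_\gamma$ is a diffeomorphism from a neighborhood of $\Omega_0$ onto its image.

The weights $\chi(w_b)/S$ sum to one. By \eqref{eq:field}, the derivative of $L(\gamma';\cdot)-L(\gamma;\cdot)$ along the flow is at most $z^\top(\gamma'-\gamma)-\|\gamma'-\gamma\|^2$. Integrating, and applying Taylor's theorem to $g$, we get for $w'=\mathcal T_\gamma w$ and all $\gamma'\in\Gamma$
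\begin{equation}\label{eq:keep}
L(\gamma';w',v)-L(\gamma;w',v)\le L(\gamma';w,u)-L(\gamma;w,u)-\frac\tau2\|\gamma'-\gamma\|^2.
\end{equation}
Moreover,
\[
\mathrm{div}\,Z=S^{-1}\sum_b\mathrm{div}(\chi Y_b)-S^{-2}\sum_b\chi\,Y_b^\top\nabla\chi.
\]
The second term is $O(1/n)$. At every point of the trajectory, the sum in the first term is within $C\Lambda$ of its value at $w'$. Hence $|\mathrm{div}\,Z|\le C\{1+W_i^0(w')\}/\sqrt n$ along the trajectory. Put $W_i=C_7(1+W_i^0)$ and $W=C_7(1+C+W^0)$ with $C_7$ large. Liouville's formula gives
\begin{equation}\label{eq:jac}
\det\dot{\mathcal T}_\gamma(w)\ge\exp\{-\Lambda W_i(w')/\sqrt n\}.
\end{equation}

\emph{Step 3: patching the flows.} Let $\Gamma_j\subset\Gamma$ be a finite ordered $1/j$-net. For $w\in\Omega_0$ let $\gamma_j(w)$ be the first maximizer of $L(\cdot;w,u)$ over $\Gamma_j$, and set $w'=\mathcal T_{\gamma_j(w)}w$. By \eqref{eq:keep}, $\gamma_j(w)$ is the unique maximizer of $L(\cdot;w',v)$ over $\Gamma_j$. Thus the finitely many cells $\{w:\gamma_j(w)=\gamma\}$ have disjoint images. Let $\nu_j$ be the image of $\mu|_{\Omega_0}$ under $w\mapsto(w,w',\gamma_j(w))$. Its first marginal is $\mu|_{\Omega_0}$. By \eqref{eq:jac} and disjointness, its second marginal is at most $e^{\Lambda W_i/\sqrt n}\mu$.

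Let $\nu$ be a weak subsequential limit on the compact space $\Omega\times\Omega\times\Gamma$. Both marginal properties pass to $\nu$. By continuity, every $(w,w',\gamma)$ in its support satisfies $\|w'-w\|_\infty\le C_4\Lambda/n$, and $\gamma$ maximizes both $L(\cdot;w,u)$ and $L(\cdot;w',v)$ over $\Gamma$. The first two marginals are absolutely continuous. So for almost every value of the conditioning variables, Lemma \ref{lem:unique} gives $\hat\gamma(w,u)=\gamma=\hat\gamma(w',v)$ $\nu$-almost everywhere. Therefore
\[
\int_{\Omega_0}\Phi(\hat\gamma(w,u),(w,u))\,d\mu\le\int\Psi(\hat\gamma(w',v),(w',v))\,d\nu\le\int_\Omega e^{\Lambda W_i/\sqrt n}\,\Psi(\hat\gamma(w,v),(w,v))\,d\mu.
\]
Taking expectations finishes the proof.
\end{proof}

We will use the convexity bound
\begin{equation}\label{eq:mgf}
Ee^{\varepsilon W}\le1+\varepsilon(Ee^W-1)\le1+C\varepsilon,\qquad0\le\varepsilon\le1.
\end{equation}
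Moving central p-values does not affect the counts at cut-offs $t\le t_0$, but it may make a larger cut-off feasible. The next two lemmas control this effect.

For each piece $\mathcal P=[t',t'']\times\Gamma'$ and each $l$, the thresholds $c_\gamma(t,x_j)$ with $(t,\gamma)\in\mathcal P$ and $j\in\mathcal C_l$ lie in a closed interval of length at most $\omega$. We call these $q+1$ intervals the \emph{windows} of $\mathcal P$. The piece is \emph{central} if one of its windows meets $[1/3,2/3]$. Put
\[
M_{\mathcal P}(\gamma,y)=\min_{t\in[t',t'']}D(t;\gamma,y)\ \text{ if }\gamma\in\Gamma',\qquad M_{\mathcal P}(\gamma,y)=+\infty\ \text{ otherwise}.
\]

\begin{lemma}\label{lem:anti}
For each central piece and each real $s$, $P\{s<M_{\mathcal P}(\hat\gamma,p)\le s+1\}\le C/\sqrt n$.
\end{lemma}

\begin{proof}
The windows and their reflections about $1/2$ are $2q+2$ intervals, each meeting at most one of $J_1,\dots,J_{2q+3}$. Choose $J$ disjoint from all of them. Moving coordinates in $\mathcal C$ within $J$ does not change $D$ on $\mathcal P$.

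Choose $l$ whose window meets $[1/3,2/3]$, so that it lies in $[1/4,3/4]$. For $j\in\mathcal C_l$ choose intervals $U_j\subset(1/8,1/5)$ and $U'_j\subset(4/5,7/8)$ with $P(p_j\in U_j)=P(p_j\in U'_j)\ge1/C$. Moving $y_j$ from $u\in U_j$ to $v\in U'_j$ increases $D$ by $1+\alpha$ throughout $\mathcal P$. Lemma \ref{lem:replace} thus applies at index $j$ with $\Lambda=3$, $\Phi=\one\{M_{\mathcal P}>s\}$ and $\Psi=\one\{M_{\mathcal P}>s+1\}$.

Let $N$ and $N'$ count the $j\in\mathcal C_l$ with $p_j\in U_j$ and $p_j\in U'_j$ respectively. Average over the conditional laws of $u$ and $v$, multiply by $P(p_j\in U_j)$, sum over $j$, and use \eqref{eq:mgf}. This gives
\[
E[N\one\{M_{\mathcal P}(\hat\gamma,p)>s\}]\le E[N'\one\{M_{\mathcal P}(\hat\gamma,p)>s+1\}]+C\sqrt n.
\]
The counts $N$ and $N'$ have the same mean, which is at least $n/C$, and standard deviations at most $\sqrt n$. Replacing both by their mean proves the lemma.
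\end{proof}

From now on let $\Lambda=3K\log n$ and $h=C_4\Lambda/n$. Given $\Delta$, call $y$ \emph{crowded} if, for some $(t,\gamma)\in[t_0,1]\times\Gamma$, more than $\Delta$ nulls $j$ have $y_j\in[1/3,2/3]$ within distance $h$ of $c_\gamma(t,x_j)$ or of $1-c_\gamma(t,x_j)$.

\begin{lemma}\label{lem:counts}
There is $\Delta=C\log n$ such that, with probability at least $1-n^{-2}$, $p$ is not crowded and
\[
\frac{V(t;\gamma,p)}{1+A_0(t;\gamma,p)}\le1+C\sqrt{\frac{\log n}{n}}\quad\text{for all }t\ge t_0,\ \gamma\in\Gamma.
\]
\end{lemma}

\begin{proof}
Cover $[t_0,1]\times\Gamma$ by at most $n^C$ cells on each of which every null threshold varies by at most $n^{-K}$. By Assumption \ref{a3}, an interval of length $n^{-K}$ has null probability at most $C/n$. On each cell, bound $V$ above and $A_0$ below using the extreme thresholds. Hoeffding's inequality and a union bound show that, with probability at least $1-n^{-3}$, simultaneously for all $(t,\gamma)$,
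\[
V\le EV+C\sqrt{n\log n},\qquad A_0\ge EA_0-C\sqrt{n\log n}.
\]
Here $EV\le EA_0$ by \eqref{eq:mirror}, and $EA_0\ge n/C$. This gives the ratio bound.

On each cell, the count in the definition of crowding is dominated by a single sum of independent indicators with mean at most $Cn(h+n^{-K})\le C\log n$. By Chernoff's inequality this sum exceeds $\Delta$ with probability at most $2^{-\Delta}$, once $\Delta$ is at least six times the mean. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: large cut-offs.} Since $\FDP\le\alpha V/(1+A_0)\le\alpha n$, Lemma \ref{lem:counts} gives
\begin{equation}\label{eq:large}
E[\FDP\,\one\{\hat t\ge t_0\}]\le\alpha\left\{P(\hat t\ge t_0)+C\sqrt{\log n/n}\right\}.
\end{equation}

\emph{Step 2: leaving one out.} Let $\mathcal S$ be the set of $(\gamma,y)$ such that $D(t;\gamma,y)>-1$ for all $t\ge t_0$. Then $\hat t<t_0$ exactly when $(\hat\gamma,p)\in\mathcal S$. For $i\in\Hn$, let $A_{-i}$ and $D_{-i}$ omit hypothesis $i$, and define
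\begin{gather*}
T_i=T_i(\gamma,y)=\max\{t\le t_0:D_{-i}(t;\gamma,y)\le\alpha-1\},\\
\Phi_i(\gamma,y)=\frac{\one\{y_i\le c_\gamma(T_i,x_i)\}}{1+A_{-i}(T_i;\gamma,y)}\,\one_{\mathcal S}(\gamma,y),\qquad e_i(\gamma,y)=\frac{\one\{1-y_i<c_\gamma(T_i,x_i)\}}{1+A_{-i}(T_i;\gamma,y)}.
\end{gather*}
Suppose that $\hat t<t_0$ and $i$ is rejected. Null thresholds are at most $1/4$ on $[0,t_0]$, so $D=D_{-i}-\alpha$ on $[\hat t,t_0]$. Hence $T_i=\hat t$ and $1+A_{-i}(T_i)=1+A\le\alpha R$. It follows that
\begin{equation}\label{eq:loo}
\FDP\,\one\{\hat t<t_0\}\le\alpha\sum_{i\in\Hn}\Phi_i(\hat\gamma,p).
\end{equation}
Similarly, if $e_i>0$, then $D=D_{-i}+1$ on $[T_i,t_0]$. Thus $T_i$ equals $T^*=\max\{t\le t_0:D(t)\le\alpha\}$, which does not depend on $i$. Also $e_i=1/A(T^*)$, and $i$ is counted in $A(T^*)$. Consequently
\begin{equation}\label{eq:sum}
\sum_{i\in\Hn}e_i(\gamma,y)\le1\quad\text{for all }(\gamma,y).
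\end{equation}

\emph{Step 3: comparison of neighbors.} Let $\mathcal E$ be the set of $(\gamma,y)$ such that $y$ is crowded, or $-1-2\Delta<M_{\mathcal P}(\gamma,y)\le-1$ for some central piece. By Lemmas \ref{lem:anti} and \ref{lem:counts},
\begin{equation}\label{eq:E}
P\{(\hat\gamma,p)\in\mathcal E\}\le C\log n/\sqrt n.
\end{equation}
Put $\Psi_i=e_i\one_{\mathcal S\cup\mathcal E}$. We claim that $\Phi_i(\gamma,y)\le\Psi_i(\gamma,y')$ whenever $y'_i>1-y_i$ and $y'$ is an $(i,J_1,h)$-neighbor of $y$.

Assume that $\Phi_i(\gamma,y)>0$. Then $(\gamma,y)\in\mathcal S$ and $y_i\le1/4<y'_i$. Coordinates in $J_1$ do not contribute to the counts for $t\le t_0$. So $T_i$ and $A_{-i}(T_i)$ agree at $y$ and $y'$, and $e_i(\gamma,y')=\Phi_i(\gamma,y)$.

It remains to show that $(\gamma,y')\in\mathcal S\cup\mathcal E$. Suppose that $(\gamma,y')\notin\mathcal S$ and that $y'$ is not crowded. Then $M_{\mathcal P}(\gamma,y')\le-1<M_{\mathcal P}(\gamma,y)$ for some piece $\mathcal P$. Increasing $y_i$ cannot decrease $D$, and moves within $J_1$ do not change $D$ on a piece that is not central. So $\mathcal P$ is central. For each $t\ge t_0$, at most $\Delta$ of the moved coordinates change their contribution to $D$, each by at most $2$. Hence $M_{\mathcal P}(\gamma,y')>-1-2\Delta$, and $(\gamma,y')\in\mathcal E$. This proves the claim.

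\emph{Step 4: integration.} Let $F_i$ be the distribution function of $p_i$, which is continuous and strictly increasing. Put
\[
v_i(u)=F_i^{-1}\{1-(1-1/n)F_i(u)\}.
\]
By \eqref{eq:mirror}, $v_i(u)>1-u$. The variable $v_i(p_i)$ has density at most $nf_i/(n-1)$. Also $P(p_i<e^{-\Lambda})\le Cn^{-3}$, and $\Phi_i=0$ when $y_i>1/4$. Apply Lemma \ref{lem:replace} with $v=v_i(u)$ for $u\in[e^{-\Lambda},1/4]$, and integrate against $f_i(u)\,du$. Since $(W_i,p_{-i})$ is independent of $p_i$ and $W_i\le W$, we obtain
\[
E\,\Phi_i(\hat\gamma,p)\le\frac n{n-1}E\left[e^{\Lambda W/\sqrt n}\,\Psi_i(\hat\gamma,p)\right]+Cn^{-3}.
\]
Sum over $i$ and use \eqref{eq:sum}, \eqref{eq:mgf} and \eqref{eq:E}. This yields
\[
\sum_{i\in\Hn}E\,\Phi_i(\hat\gamma,p)\le P(\hat t<t_0)+C\log n/\sqrt n.
\]
Together with \eqref{eq:loo} and \eqref{eq:large}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
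Place $n/2$ independent uniform null p-values at each of $x=1$ and $x=-1$. Place $N=\lfloor n^{3/4}\rfloor$ non-null p-values, all equal to $n^{-2}$, at $x=0$. Let $\Gamma=\{\gamma_+,\gamma_-\}$, where $\theta=0$ and $\beta=(0,\pm\log19)$. Under $\gamma_+$, the values of $k$ at $x=1,0,-1$ are $0.95,0.5,0.05$. The assumptions hold with $K=3$. Define
\[
g(u)=\log\frac{1+0.05u^{-0.95}}{1+0.95u^{-0.05}},\qquad\Sigma_\pm=\sum_{x_i=\pm1}g(p_i).
\]
Then $L(\gamma_+)-L(\gamma_-)=\Sigma_+-\Sigma_-$, which is nonzero almost surely. Let $\FDP_+$ be the FDP of the procedure with the parameter fixed at $\gamma_+$. By symmetry,
\[
\FDR=2E[\FDP_+\one\{\Sigma_+>\Sigma_-\}].
\]

Under $\gamma_+$ we can reparametrize $t$ by $c>0$ so that the thresholds at $x=1,0,-1$ are $c$, $100c^{1.9}$ and $19^{20}c^{19}$, each truncated at one. Let $V_+(c)$ and $A_+(c)$ be the counts in the group $x=1$, and let $c_1=n^{-1/5}$. With probability $1-O(n^{-2})$, the following hold together.
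\begin{enumerate}
\item[(i)] No null at $x=-1$ enters either count for $c\le c_1$.
\item[(ii)] The empirical distribution function of each null group is uniformly within $C\sqrt{\log n/n}$ of the uniform one.
\item[(iii)] $1+A_+(1/n)\le\alpha N$.
\end{enumerate}
Call this event $\mathcal G$. On $\mathcal G$, for $c\ge c_1$ and large $n$,
\[
D\ge(1-\alpha)n^{4/5}/2-C\sqrt{n\log n}-N>0.
\]
For $1/n\le c\le c_1$ we have $A=A_+(c)$ and $R=N+V_+(c)$. So on $\mathcal G$ the selected cut-off is
\[
T=\max\{c\le c_1:1+A_+(c)\le\alpha(N+V_+(c))\},
\]
and $T<c_1$. There are almost surely no ties, so maximality gives $2+A_+(T)>\alpha(N+V_+(T))\ge\alpha N$. With $X=V_+(T)/(1+A_+(T))\le n$, it follows that $\FDP_+\ge\alpha\{1-1/(\alpha N)\}X$ on $\mathcal G$.

Let $T^*=\max\{c\le c_1:A_+(c)\le\alpha(N+V_+(c)+1)\}\ge T$. Suppose that $i$ is counted in $A_+(T^*)$, and replace $p_i$ by $1-p_i$. In the new data the cut-off $T$ equals the old $T^*$, the index $i$ is counted in $V_+(T)$, and $1+A_+(T)$ equals the old $A_+(T^*)$. Moreover $\Sigma_+$ increases by at least $0.9\log(1/c_1)-C\ge(\log n)/6$. The replacement preserves the law of the data, so
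\begin{align*}
E[X\one\{\Sigma_+>\Sigma_-\}]&\ge\sum_{x_i=1}E\left[\frac{\one\{1-p_i<T^*\}}{1\vee A_+(T^*)}\,\one\Big\{\Sigma_++\frac{\log n}6>\Sigma_-\Big\}\right]\\
&\ge P\Big(\Sigma_+-\Sigma_->-\frac{\log n}6\Big)-P(\mathcal G^c),
\end{align*}
because $A_+(T^*)\ge1$ on $\mathcal G$. Now $\Sigma_+-\Sigma_-$ is a sum of $n/2$ i.i.d.\ centered variables with a fixed nondegenerate law and a finite third moment. By the Berry--Esseen theorem, the first probability on the right is at least $1/2+\log n/(C\sqrt n)$ for large $n$. All the other errors are $O(n^{-3/4})$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
Constants may now also depend on $\delta$ and $f_0$. We may assume that $\kappa\le r$. Put $\varepsilon=\delta/12$ and $\lambda=\log(em/r)$. Let $\bar F(u)=\int_{1-u}^1f_0$ for $u\le1$, and $\bar F(u)=1$ for $u>1$. There are positive constants $h$ and $C_0$ such that
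\begin{equation}\label{eq:reg}
\bar F(e^hu)\le(1+\varepsilon)\bar F(u)+\varepsilon r/m\quad(u\ge0),\qquad\bar F(e^{-C_0\lambda})\le\varepsilon r/m.
\end{equation}
In case (a) this follows from the uniform continuity of $\bar F$. In case (b) it follows because $\bar F(u)\le Cu$ and $s\mapsto\log\bar F(e^s)$ is uniformly continuous.

With $\tau=\log\{t/(1-t)\}$ we have $\log c_\gamma(t,x)=0\wedge\{(\tau+\zeta)/k\}$. Here $\zeta=\log\{(1-k)(1-\bar\pi)/\bar\pi\}$ and $1/k$ are bounded and Lipschitz in $\gamma$. For $\tau\le-C\lambda$ all null thresholds are at most $e^{-C_0\lambda}$, and for $\tau\ge C$ they equal one. In between, $\log c_\gamma(t,x)$ has Lipschitz constants $C$ in $\tau$ and $C\lambda$ in $\gamma$. By \eqref{eq:reg}, we can therefore cover $[0,1]\times\Gamma$ by at most $C\lambda^{d+1}$ cells on each of which
\[
c^-(x)\le c_\gamma(t,x)\le c^+(x),\qquad\bar F(c^+(x))\le(1+\varepsilon)\bar F(c^-(x))+\varepsilon r/m
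\]
for some measurable functions $c^\pm$ and all $\|\tilde x\|\le K$.

For one cell, let $V^+$ count the nulls with $p_i\le c^+(x_i)$, let $A^-$ count those with $1-p_i<c^-(x_i)$, and put $\mu=EA^-$. By \eqref{eq:mirror}, $EV^+\le\mu+\varepsilon(\mu+r)$. By Assumption \ref{a4}, both variances are at most $3\kappa(\mu+r)$. Chebyshev's inequality shows that, except with probability $6\kappa/(\varepsilon^2r)$,
\[
V^+\le\mu+2\varepsilon(\mu+r),\qquad A^-\ge\mu-\varepsilon(\mu+r).
\]
Suppose that these inequalities hold for all cells and that $R\ge r$. In the cell containing $(\hat t,\hat\gamma)$ we have $V\le V^+$ and $A^-\le A\le\alpha R$. Thus $(1-\varepsilon)(\mu+r)\le A+r\le2R$, and
\[
V\le A+3\varepsilon(\mu+r)\le(\alpha+\delta)R.
\]
A union bound over the cells proves the tail bound. The last assertion follows from $\FDR\le\alpha+\delta+P(\FDP>\alpha+\delta,R\ge r)+P(0<R<r)$ by letting $m\to\infty$ and then $\delta\to0$.
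\end{proof}

\end{document}
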